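# Stable aperiodic soliton crystals in optical fiber media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trains of arbitrarily many pulses, infinitely many included, in a Kerr fiber with anomalous dispersion. Equal, equally spaced, in-phase pulses add up to the elliptic dn wave, which is modulationally unstable. We prove that a small aperiodic detuning of the amplitudes removes the instability. If the spacings are at least $T$ and the detuning exceeds a constant times $e^{-T/2}$, there is an exact solution of the nonlinear Schrödinger equation in which every pulse keeps its time slot forever, whatever the phases. Finite-energy perturbations of this crystal grow at most linearly under the linearized equation, and they are bounded up to shifts and phase rotations of individual pulses. Under the full equation, a perturbation of size $\varepsilon$ remains of size $\varepsilon$, in the same sense, over distances of order $1/\varepsilon$. No constant depends on the number of pulses.

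## I. Introduction

Long regular trains of optical solitons carry the data in time-division multiplexed links, and they appear as soliton crystals in fiber lasers [1]. Their usefulness depends on whether each pulse stays in its slot. Neighboring solitons of equal amplitude attract or repel according to their relative phase [2], and in a long train these forces act collectively.

Jubgang Fandio, Dikandé and Sunda-Meya [3] identified the multiplex of infinitely many identical pulses with the dn solution of the nonlinear Schrödinger (NLS) equation. They described it as stable on the basis of a Lamé eigenvalue problem. That problem concerns stationary corrections to the profile and does not decide whether noise grows. The dn wave is in fact stable to perturbations of its own period but unstable to those of twice the period [4]. On the whole line, all elliptic waves of the focusing equation are unstable [5].

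Unequal amplitudes have long been known to weaken the interaction of two solitons [6], and quasi-equidistant finite trains have been studied in the complex Toda chain approximation [7]. On the rigorous side, $N$-solitons are orbitally stable for each fixed $N$ [8, 9], with no claim of uniformity as $N\to\infty$. Infinite trains have been constructed for pulses with large relative speeds [10]. These results do not cover an infinite crystal at rest.

In this paper we construct such crystals and prove their stability, with bounds that are uniform over all finite and infinite trains. We know of no earlier linearly stable solution of the focusing cubic NLS equation on the line with positive mean power.

Section II presents the model and the detuning. Section III constructs the crystal (Result 1). Section IV proves its linear stability (Result 2), and Section V its nonlinear stability (Result 3). Section VI concludes.

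## II. The model and detuned soliton structures

In soliton units, the envelope at distance $z$ and retarded time $t$ obeys

$$iq_z+\tfrac12q_{tt}+|q|^2q=0. \tag{1}$$

We label the pulses by an interval $J\subset\mathbb Z$, finite or infinite, and write

$$S_n(t)=\eta_ne^{i\theta_n}\operatorname{sech}\eta_n(t-\tau_n),\qquad \tau_{n+1}-\tau_n\ge T. \tag{2}$$

The positions and phases $p=(\tau_n,\theta_n)_{n\in J}$ are otherwise arbitrary, so empty slots and phase coding are allowed. Free propagation of the pulses corresponds to $p(z)=(\tau_n,\theta_n+\eta_n^2z/2)$.

The crystal of Ref. [3] is the classical sum

$$\sum_{n\in\mathbb Z}\operatorname{sech}(t-nT)=\beta\operatorname{dn}(\beta t,k),\qquad \beta=\frac{2K(k')}{\pi},\quad T=\frac{\pi K(k)}{K(k')}, \tag{3}$$

where $k'=\sqrt{1-k^2}$. We replace its equal amplitudes by $\eta_n=1+\delta\alpha_n$, with $0<\delta\le1$ and $0\le\alpha_n\le1$. We require that, for some $0<a\le1$,

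$$\prod_{l=1}^d|\alpha_n-\alpha_{n\pm l}|\ge a^d\qquad\text{whenever } n,\ n\pm d\in J. \tag{4}$$

Each factor is at most one, so (4) implies $|\eta_n-\eta_m|\ge\delta a^{|n-m|}$.

For example, let $\alpha_n$ be the fractional part of $n\omega$, with $\omega=(\sqrt5-1)/2$. The distance from $l\omega$ to the integers is at least $1/(3l)$. Hence the points $0,\omega,\dots,d\omega$ are $1/(3d)$-separated modulo one, and the $r$-th smallest factor in (4) is at least $r/(6d)$. The product is at least $d!/(6d)^d$, so (4) holds with $a=1/(6e)$.

Our only smallness assumption is

$$\mu:=\frac{4e^{-T/2}}{a^2\delta}\le\mu_0, \tag{5}$$

where $\mu_0$ is a sufficiently small absolute constant. We put $\nu=\mu^{1/4}$, so that $e^{-T/8}\le\nu$.

The letters $C,c$ denote positive absolute constants. In particular, they do not depend on $J,p,T,a$ or $\delta$. The symbol $\|\cdot\|$ is the $L^2$ or $\ell^2$ norm, and $L^2$ carries the real scalar product $\operatorname{Re}\int u\bar v\,dt$.

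## III. Soliton-crystal reconstruction

### A. Finite trains

Equation (1) is the compatibility condition of the Zakharov–Shabat system [11]

$$\Psi_t=\Big(\frac\lambda2\sigma_3+U\Big)\Psi,\qquad \Psi_z=\frac i2\Big[\frac{\lambda^2}2\sigma_3+\lambda U+\sigma_3(U_t-U^2)\Big]\Psi,\qquad U=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{6}$$

Let $J$ be finite, and place a *cut* between pulses $j$ and $j+1$. Cuts before the first pulse and after the last are allowed. Put $\lambda_n=-\eta_n$ for $n\le j$ and $\lambda_n=\eta_n$ for $n>j$. Define

$$g_n=\sqrt{2\eta_n}\;e^{[\lambda_n(t-\tau_n)+i\theta_n]/2}\prod_l\frac{\eta_n+\eta_l}{|\eta_n-\eta_l|}, \tag{7}$$

where $l$ runs over the pulses strictly between pulse $n$ and the cut. Let $\tilde g_n$ be the same expression with $-\theta_n$ in place of $\theta_n$.

We seek a rational matrix $M(\lambda)$ that tends to the identity at infinity. Its columns are to have only simple poles, with

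$$\operatorname{Res}_{\lambda_n}M^{(2)}=-g_n^2M^{(1)}(\lambda_n),\qquad \operatorname{Res}_{-\lambda_n}M^{(1)}=-\tilde g_n^2M^{(2)}(-\lambda_n). \tag{8}$$

Set $X_n=g_nM^{(1)}(\lambda_n)$ and $Y_n=\tilde g_nM^{(2)}(-\lambda_n)$. Partial fractions turn (8) into

$$X+AY=g\,e_1,\qquad Y-A^{\mathsf T}X=\tilde g\,e_2,\qquad A_{nm}=\frac{g_n\tilde g_m}{\lambda_n+\lambda_m}, \tag{9}$$

where $e_1,e_2$ is the basis of $\mathbb C^2$. The second column of $M$ and the field are

$$M^{(2)}=e_2-\sum_n\frac{g_nX_n}{\lambda-\lambda_n},\qquad Q_p=-\lim_{\lambda\to\infty}\lambda M_{12}=g^{\mathsf T}(1+AA^{\mathsf T})^{-1}g. \tag{10}$$

For the cut before the first pulse, this is the classical $N$-soliton construction [11]. The system is uniquely solvable, $Q_{p(z)}$ solves (1), and $M\exp[(\lambda t/2+i\lambda^2z/4)\sigma_3]$ solves (6).

The other cuts follow from the standard pole-flipping transformation [12]. Writing $M_j$ for the solution with cut $j$, we have

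$$M_j=M_{j-1}\operatorname{diag}(b_j^{-1},b_j),\qquad b_j(\lambda)=\frac{\lambda-\eta_j}{\lambda+\eta_j}. \tag{11}$$

Indeed, for $n\ne j$ this multiplication changes $g_n^2$ and $\tilde g_n^2$ by the factor $b_j(\lambda_n)^2$. It also reverses $\lambda_j$ and replaces $(g_j^2,\tilde g_j^2)$ by $4\eta_j^2(\tilde g_j^{-2},g_j^{-2})$. These are exactly the changes prescribed by (7). Thus every cut gives the same field $Q_p$ and a solution of (6).

### B. Uniform estimates and infinite trains

Let the *cell* $I_j$ be the set of times whose nearest pulse center is $\tau_j$. For $t\in I_j$ we use the cut in the gap that contains $t$, and we put $w=e^{-|t-\tau_j|/4}$.

Suppose that $d$ pulses lie strictly between $t$ and $\tau_n$. Let $s$ be the distance from $t$ to the end of the gap on that side. Then (4) and (7) give

$$|g_n|\le2e^{-s/2}(a\mu)^d.$$

If $n$ and $m$ lie on the same side of the cut, then $|\lambda_n+\lambda_m|\ge2$. If they lie on opposite sides, then $|n-m|=d+d'+1$, and

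$$|A_{nm}|\le\frac{4e^{-T/2}(a\mu)^{d+d'}}{\delta a^{d+d'+1}}\le\mu^{|n-m|}.$$

For the end of the gap farther from $t$ we have $s\ge\max(|t-\tau_j|,T/2)$, so $e^{-s/2}\le\nu w$. Altogether,

$$|g_n|+|\tilde g_n|\le Cw\,\nu^{|n-j|},\qquad |A_{nm}|\le C\nu^{|n-j|+|m-j|}. \tag{12}$$

These bounds persist if $p$ is replaced by $p+h$, with $h$ complex and $\|h\|_\infty\le1/4$, while cells and cuts are held fixed. We call this the *complex ball*.

On this ball $A_{jj}^2=e^{2\lambda_j(t-\tau_j)}$ has positive real part. The remaining entries of $A$ have Hilbert–Schmidt norm $O(\nu)$. Hence $1+AA^{\mathsf T}$ has a uniformly bounded inverse on $\ell^2$. The solution of (9) is $O(w)$ in $\ell^2$, and it differs by $O(\nu w)$ from the solution for pulse $j$ alone.

Let $\partial_n$ denote either $\partial_{\tau_n}$ or $\partial_{\theta_n}$. This derivative affects only $g_n$, $\tilde g_n$, and row and column $n$ of $A$. Therefore, for $t\in I_j$ and for $\lambda$ at distance at least $1/4$ from $\Sigma=[-2,-1]\cup[1,2]$,

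$$\begin{aligned}
|Q_p|+|M^{(2)}-e_2|&\le Cw^2,\\
|Q_p-S_j|+|M^{(2)}-M^{(2)}_{\rm sol}|&\le C\nu w^2,\\
|\partial_nQ_p|+|\partial_nM^{(2)}|&\le Cw^2\nu^{|n-j|}.
\end{aligned} \tag{13}$$

Here $M_{\rm sol}$ belongs to pulse $j$ alone. All these quantities are holomorphic in $h$.

Now let $J$ be infinite. For a fixed cut, the entries (7) do not change when more distant pulses are added. By (12), the solutions for $J\cap[-N,N]$ converge as $N\to\infty$, uniformly on the complex ball.

Derivatives in $t$ and $z$ are derivatives in $h$ along bounded sequences. By Cauchy's estimates they converge too, and they are uniformly bounded. Hence (1), (6), (11) and (13) pass to the limit. We have proved:

**Result 1.** *Assume (2), (4) and (5). For finite or infinite $J$, formula (10) defines a smooth bounded solution $Q_{p(z)}(t)$ of (1). For all $z\in\mathbb R$ and $t\in I_j$,*

$$\big|Q_{p(z)}(t)-e^{i\eta_j^2z/2}S_j(t)\big|\le C\mu^{1/4}e^{-|t-\tau_j|/2}. \tag{14}$$

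In particular, take $\tau_n=nT$, the golden-mean sequence and $\delta=e^{-T/10}$, with $T$ large. Then $|Q_{p(z)}|$ stays within $Ce^{-T/10}$ of the elliptic profile (3), for all $z$ and $t$.

### C. The detuning threshold

The order $e^{-T/2}$ in (5) cannot be lowered in Result 1. Take two pulses with $\eta_1=1$ and $\eta_2=1+\delta$, so that $a=1$. Put $r=\delta/(2+\delta)$, and choose the spacing

$$T=(\eta_1^{-1}+\eta_2^{-1})\ln(1/r).$$

Then $\mu\to2$ as $\delta\to0$.

Evaluate (10) at $t=\tau_1+\ln(1/r)$, with $\theta_1=0$, $\theta_2=\pi$ and the middle cut. We find

$$g=\big(\sqrt{2r\eta_1},\ i\sqrt{2r\eta_2}\big),\qquad 1+AA^{\mathsf T}=2r\big(r-i\sqrt{1-r^2}\,\sigma_1\big).$$

This gives $|Q_p|=\eta_1+\eta_2$ near the middle of the gap. The pulses have merged, and (14) fails.

## IV. Linear stability analysis of the soliton crystal

A small disturbance $v$ of $Q=Q_{p(z)}$ obeys

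$$iv_z+\tfrac12v_{tt}+2|Q|^2v+Q^2\bar v=0. \tag{15}$$

Since $Q$ is bounded, (15) is well posed in $L^2$, with a uniform bound over unit distances. We shall build a conserved seminorm that controls $v$ up to motions of individual pulses.

### A. Internal modes

For real $h\in\ell^2$, define

$$V_ph=\sum_n\big(h_n^\tau\partial_{\tau_n}+h_n^\theta\partial_{\theta_n}\big)Q_p.$$

The function $V_{p(z)}h$ solves (15). Let $V_p^0h$ be the function equal to $(h_j^\tau\partial_{\tau_j}+h_j^\theta\partial_{\theta_j})S_j$ on each cell $I_j$.

Apply Cauchy's estimate to the second line of (13), and Young's inequality to the third. This gives

$$\|V_p-V_p^0\|\le C\nu,\qquad\text{and hence}\qquad c\|h\|\le\|V_ph\|\le C\|h\|. \tag{16}$$

The upper bound holds on the whole complex ball. So, for real $h$ with $\|h\|_\infty\le1/8$,

$$\|V_{p+h}-V_p\|\le C\|h\|_\infty,\qquad \|Q_{p+h}-Q_p-V_ph\|\le C\|h\|^2. \tag{17}$$

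We denote by $\Pi_p$ the orthogonal projection onto $\ker V_p^*$, which is the orthogonal complement of these modes.

### B. A conserved seminorm

We use squared eigenfunctions, following Kaup [13]. If $\psi$ solves (6), direct substitution shows that $(f_1,f_2)=(\psi_1^2,-\psi_2^2)$ satisfies

$$i\partial_zf_1+\tfrac12\partial_t^2f_1+2|Q|^2f_1+Q^2f_2=0,\qquad -i\partial_zf_2+\tfrac12\partial_t^2f_2+2|Q|^2f_2+\bar Q^2f_1=0.$$

The pair $(v,\bar v)$ solves the same system. Integration by parts then shows that $\int(\psi_2^2v+\psi_1^2\bar v)\,dt$ is independent of $z$, provided $\psi$ is bounded in $t$ and $v$ is a Schwartz solution of (15).

Define $B_j=b_jB_{j-1}$, with one of the $B_j$ set equal to one. By (11), the vector $\Phi=M_j^{(2)}/B_j$ does not depend on the cut. For real $\xi$ we have $|B_j(i\xi)|=1$, and we set

$$F_pv(\xi)=\frac1{\sqrt{2\pi}}\int e^{-i\xi t}\big[\Phi_2(t,i\xi)^2v+\Phi_1(t,i\xi)^2\bar v\big]dt. \tag{18}$$

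Taking $\psi=\Phi e^{-\lambda t/2-i\lambda^2z/4}$ with $\lambda=i\xi$ shows that $|F_{p(z)}v(z)|$ is conserved.

The components $\operatorname{Im}\int\partial_nQ\,\bar v\,dt$ of $V_p^*(iv)$ are conserved as well, being symplectic products of two solutions of (15). Thus (15) conserves the seminorm

$$\mathcal N_p(v)=\big(\|F_pv\|^2+\|V_p^*(iv)\|^2\big)^{1/2}. \tag{19}$$

Section IV D shows that $F_p$ is bounded on $L^2$. By density, the conservation then extends from Schwartz solutions to all $L^2$ solutions.

We claim that

$$\mathcal N_p(V_ph)=0. \tag{20}$$

The first equation of (6) implies

$$\partial_t(\psi_1\partial_m\psi_2-\psi_2\partial_m\psi_1)=-\big(\psi_2^2\,\partial_mQ+\psi_1^2\,\overline{\partial_mQ}\big). \tag{21}$$

For $\psi=\Phi e^{-i\xi t/2}$, the bracket on the left vanishes as $|t|\to\infty$, by (13). Therefore $F_p\partial_mQ=0$.

For the second term of (19), first take $J$ finite and use the leftmost cut. The vector $\psi=X_n$ solves the first equation of (6) at $\lambda=\eta_n$. By (11), it is a constant multiple of the vector $Y_n$ of the rightmost cut. So $\psi$ and $\partial_m\psi$ decay at both ends, by Section III B.

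Conjugating (9) gives $Y_n=(-\bar\psi_2,\bar\psi_1)$. Write $\partial_ng_n=\gamma g_n$, so that $\partial_n\tilde g_n=\bar\gamma\tilde g_n$. Differentiating (10) and using (9), we obtain

$$\partial_nQ=2\gamma X_{n,1}^2-2\bar\gamma Y_{n,1}^2=2\gamma\psi_1^2-2\overline{\gamma\psi_2^2}.$$

Consequently, by (21),

$$\operatorname{Im}\int\partial_nQ\,\overline{\partial_mQ}\,dt=2\operatorname{Im}\Big[\gamma\int\big(\psi_1^2\,\overline{\partial_mQ}+\psi_2^2\,\partial_mQ\big)dt\Big]=0.$$

For infinite $J$, the modes $\partial_nQ$ of the truncated trains converge in $L^2$, because (13) bounds their tails uniformly. The identity passes to the limit, which proves (20).

### C. A single pulse

Let $F^{(j)}$ be the transform (18) for pulse $j$ alone. We show that

$$\|v\|^2\le C\Big(\|F^{(j)}v\|^2+\Big|\int v\,\overline{\partial_{\tau_j}S_j}\,dt\Big|^2+\Big|\int v\,\overline{\partial_{\theta_j}S_j}\,dt\Big|^2\Big). \tag{22}$$

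This is a form of the completeness of the one-soliton modes [13], and we give a direct proof.

Since $\eta_j\in[1,2]$, the symmetries of (1) reduce the claim to $S_j=\operatorname{sech}t$. In that case $\Phi=(-\operatorname{sech}t,\ \lambda+\tanh t)/(\lambda-1)$, and

$$\|F^{(j)}v\|=\|Lv\|_{H^{-2}},\qquad Lv=(\partial_t+\tanh t)^2v+(v+\bar v)\operatorname{sech}^2t.$$

Write $v=y\operatorname{sech}t$. The equation $Lv=0$ becomes $y''+(y+\bar y)\operatorname{sech}^2t=0$. Its real solution space is spanned by

$$y=i,\qquad it,\qquad \tanh t,\qquad 1-t\tanh t.$$

On these four solutions, $\int v\operatorname{sech}t\,dt$ takes the values $2i,0,0,1$, and $\int v\operatorname{sech}t\tanh t\,dt$ takes the values $0,i,2/3,0$. So the right side of (22) vanishes only for $v=0$.

Next put $\chi_\pm=(1\pm\tanh t)/2$. The maps

$$v\mapsto(\partial_t\pm1)^2(\chi_\pm v)-\chi_\pm Lv$$

are first-order operators with smooth, exponentially decaying coefficients. They are therefore compact from $L^2$ to $H^{-2}$. Also, $\|(\partial_t\pm1)^2f\|_{H^{-2}}=\|f\|$.

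If (22) failed, there would be unit vectors $v_l$ on which its right side tends to zero. By the kernel computation they would tend weakly to zero. Compactness would then give $\|\chi_\pm v_l\|\to0$, which contradicts $\|v_l\|=1$. This proves (22).

### D. The whole crystal

The main step is to show that different cells contribute almost orthogonally to $F_pv$. Let $v$ have compact support. Split each cell at its pulse center into two half-cells. Each half-cell $H$ lies in one gap, whose cut determines $M$ and a factor $B_H$. Then

$$F_pv=\sum_HB_H^{-2}f_H,\qquad f_H(\lambda)=\frac1{\sqrt{2\pi}}\int_He^{-\lambda t}\big(M_{22}^2v+M_{12}^2\bar v\big)dt.$$

Write $f_H=f_H^0+f_H^1$, where $f_H^0$ is obtained by setting $M_{22}=1$ and $M_{12}=0$.

The symbols $\rho=M_{22}^2-1$ and $\rho=M_{12}^2$ are holomorphic off $\Sigma$ and vanish at infinity. Let $\Gamma$ be the contour at distance $1/4$ from $\Sigma$. For $|\operatorname{Re}\lambda|\le1/2$,

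$$\rho(t,\lambda)=\frac1{2\pi i}\oint_\Gamma\frac{\rho(t,\zeta)}{\lambda-\zeta}\,d\zeta,\qquad |\lambda-\zeta|\ge\tfrac14.$$

For each fixed $\zeta$, the $t$ integral is an ordinary Fourier transform. Let $\|\cdot\|_\sigma$ be the $L^2$ norm on the line $\operatorname{Re}\lambda=\sigma$, with $|\sigma|\le1/2$. Plancherel's theorem and (13) give

$$\|f_H^0\|_\sigma=\|e^{-\sigma t}v\|_{L^2(H)},\qquad \|f_H^1\|_\sigma\le C\|e^{-\sigma t}w^2v\|_{L^2(H)}. \tag{23}$$

In the same way, replacing $M$ by $M_{\rm sol}$ changes $f_H$ by at most $C\nu\|v\|_{L^2(H)}$ in the norm $\|\cdot\|_0$.

Now take $H'\subset I_l$ and $H\subset I_j$ with $l<j$. Their cross term in $\|F_pv\|^2$ is

$$\int_{\lambda=i\xi}\Big(\frac{B_{H'}}{B_H}\Big)^2f_H(\lambda)\,\overline{f_{H'}(-\bar\lambda)}\;d\xi.$$

The integrand is holomorphic in the strip, where $|b_n|^{\pm1}\le3$. The bounds (23) allow us to move the contour to $\operatorname{Re}\lambda=1/2$. There are two cases.

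1. Suppose $H$ and $H'$ are not the two halves of one gap. Their distance is then at least $(j-l)T/2$. By (23), the cross term is at most $C(9e^{-T/4})^{j-l}\|v\|_{L^2(H)}\|v\|_{L^2(H')}$.

2. Suppose they are the two halves of one gap, with midpoint $t_*$. Then $B_H=B_{H'}$, and the term pairing $f_H^0$ with $f_{H'}^0$ vanishes by Plancherel's theorem. Each other term contains the weight $e^{-|t-t_*|/2}w^2\le e^{-T/4}$ on at least one of the two halves. So the same bound holds.

Summing over all pairs, with $v_j=1_{I_j}v$, we obtain

$$\Big|\,\|F_pv\|^2-\sum_j\|F^{(j)}v_j\|^2\Big|\le C\nu\|v\|^2. \tag{24}$$

In particular $\|F_p\|\le C$. The estimates (23) and the cross-term bounds also hold on the complex ball, so $\|F_{p+h}\|\le C$ there. Cauchy's estimate and (17) now give

$$|\mathcal N_{p+h}(v)-\mathcal N_p(v)|\le C\|h\|_\infty\|v\|\qquad(h\text{ real},\ \|h\|_\infty\le1/8). \tag{25}$$

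Apply (22) to each $v_j$ and sum over $j$. Up to sign, the real and imaginary parts of the integrals in (22) are the components of $V_p^{0*}v$ and $V_p^{0*}(iv)$. By (16) and (24),

$$\|v\|^2\le C\big(\mathcal N_p(v)^2+\|V_p^*v\|^2\big)+C\nu\|v\|^2.$$

For small $\mu_0$ the last term can be absorbed. We apply the resulting inequality to $\Pi_pv$ and use (20). This gives an absolute constant $C_0\ge1$ such that

$$C_0^{-1}\|\Pi_pv\|\le\mathcal N_p(v)\le C_0\|\Pi_pv\|. \tag{26}$$

Finally, decompose a solution of (15) as

$$v(z)=V_{p(z)}h(z)+\Pi_{p(z)}v(z).$$

Conservation of $\mathcal N$ and (26) bound the second term by $C_0^2\|v(0)\|$. The flow carries the first term along with $h$ fixed, so only the second term can change $h$. By (16), this change is at most $C\|v(0)\|$ over a unit distance. We have proved:

**Result 2.** *Under the assumptions of Result 1, every $L^2$ solution of (15) satisfies, for all $z\in\mathbb R$,*

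$$\|\Pi_{p(z)}v(z)\|\le C\|v(0)\|,\qquad \|v(z)\|\le C(1+|z|)\|v(0)\|. \tag{27}$$

Thus the crystal has no modulational instability. Linear growth already occurs for a single soliton whose velocity is changed, so the second bound is optimal.

## V. Nonlinear stability of the soliton crystal

Put $q=Q_{p(z)}+u$ in (1). Then $u$ satisfies (15) with the additional terms

$$2Q|u|^2+\bar Qu^2+|u|^2u.$$

On a unit interval of $z$, the $L^1_zL^2_t$ norm of these terms is at most $C\big(\|u\|_{L^8_zL^4_t}^2+\|u\|^3_{L^6_zL^6_t}\big)$. Both norms on the right are Strichartz norms, and $Q$ is bounded.

The usual contraction argument [14] therefore applies when $\|u(0)\|$ is small. It gives a unique solution in $C_zL^2_t\cap L^6_zL^6_t$ on $|z|\le1$, with

$$\|u(z)\|\le C\|u(0)\|,\qquad \|u(z)-v(z)\|\le C\|u(0)\|^2. \tag{28}$$

Here $v$ solves (15) with $v(0)=u(0)$. By (17), this solution class does not change when $p$ is shifted by a small element of $\ell^2$.

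We iterate (28), adjusting positions and phases after each unit distance. Assume $\mu\le\mu_0/2$, so that (5) still holds with $T-1$ in place of $T$. Start from $p_0=p$ and $\|u_0\|=\varepsilon$, and suppose that

$$q(n)=Q_{p_n}+u_n.$$

One unit later, $q(n+1)=Q_{p'}+u'$ with $p'=p_n(1)$. Conservation of $\mathcal N$ under (15), together with (28), gives

$$\mathcal N_{p'}(u')\le\mathcal N_{p_n}(u_n)+C\|u_n\|^2.$$

Write $u'=V_{p'}h+\Pi_{p'}u'$. By (16) and (28), $\|h\|\le C\|u_n\|$. Set $p_{n+1}=p'+h$. Then (17) shows that

$$u_{n+1}=\Pi_{p'}u'+O(\|u_n\|^2)\quad\text{in }L^2.$$

Using (20), (25) and (26), we obtain

$$\begin{aligned}
\mathcal N_{p_{n+1}}(u_{n+1})&\le\mathcal N_{p_n}(u_n)+C\|u_n\|^2,\\
\|u_{n+1}\|&\le C_0\,\mathcal N_{p_n}(u_n)+C\|u_n\|^2.
\end{aligned} \tag{29}$$

Suppose that $\|u_l\|\le3C_0^2\varepsilon$ for all $l\le n$, where $n\le c/\varepsilon$. For small $c$, the first line of (29) gives

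$$\mathcal N_{p_n}(u_n)\le C_0\varepsilon+Cn\varepsilon^2\le2C_0\varepsilon.$$

For small $\varepsilon$, the second line then gives $\|u_{n+1}\|\le3C_0^2\varepsilon$. Moreover,

$$\|p_{n+1}-p(n+1)\|\le C(n+1)\varepsilon\le\tfrac18,$$

so all spacings remain at least $T-1$. This closes the induction. Noninteger distances are covered by (28), and negative distances are treated in the same way. We have proved:

**Result 3.** *Assume (2), (4) and $\mu\le\mu_0/2$. There are absolute constants $\varepsilon_0,c,C$ with the following property. If $\|q(0)-Q_p\|=\varepsilon\le\varepsilon_0$, the solution of (1) exists for $|z|\le c/\varepsilon$. On this interval there are positions and phases $\hat p(z)$ such that*

$$\|q(z)-Q_{\hat p(z)}\|_{L^2}\le C\varepsilon,\qquad \|\hat p(z)-p(z)\|_{\ell^2}\le C\varepsilon(1+|z|). \tag{30}$$

The distance $1/\varepsilon$ is the right order for keeping pulses in their slots. The input $e^{i\varepsilon t}\operatorname{sech}t$ is within $O(\varepsilon)$ of a soliton at rest, and it drifts by exactly $\varepsilon z$.

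## VI. Conclusion

We have shown that time-division multiplexing supports stable soliton crystals of unlimited length once the amplitudes are detuned aperiodically. The detuning may be exponentially small in the spacing, so these crystals reproduce the intensity profile of the elliptic soliton of Ref. [3] to exponential accuracy. The dn wave amplifies finite-energy noise exponentially. The detuned crystal amplifies it at most linearly and keeps its pulses in place over distances of order $1/\varepsilon$.

The results have definite limits. The input must be the shaped profile (10) up to a small finite-energy error, so stationary noise on an infinite train is not covered. Gain and loss are absent from the model. We have not computed $\mu_0$, and we make no nonlinear claim beyond distances of order $1/\varepsilon$.

Among earlier results, the closest is that of Koch and Tataru [9]. For each fixed $N$, they prove that a perturbed $N$-soliton stays near some $N$-soliton for all distances, allowing the pulses to move and collide. Results 2 and 3 instead give constants independent of $N$, apply at $N=\infty$, and control every pulse position.

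The idea of using unequal amplitudes comes from Refs. [6, 7]. The role of condition (4) is analogous to localization in incommensurate potentials [15]. The local description of a many-soliton field by nearby solitons has recently been developed for the Korteweg–de Vries equation by Doyon [16]. The new ingredient here is the estimate (26), which turns the squared eigenfunctions into a conserved measure of the noise with constants independent of the length of the train.

## References

1. A. Haboucha et al., Phys. Rev. A **78**, 043806 (2008).
2. V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981); J. P. Gordon, Opt. Lett. **8**, 596 (1983).
3. D. Jr. Jubgang Fandio, A. M. Dikandé and A. Sunda-Meya, *Elliptic solitons in optical fiber media*, arXiv:2109.07714.
4. J. Angulo Pava, J. Differential Equations **235**, 1 (2007).
5. B. Deconinck and B. L. Segal, Physica D **346**, 1 (2017); see also E. A. Kuznetsov and M. D. Spector, Theor. Math. Phys. **120**, 997 (1999).
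6. P. L. Chu and C. Desem, Electron. Lett. **21**, 1133 (1985).
7. V. S. Gerdjikov, E. G. Evstatiev, D. J. Kaup, G. L. Diankov and I. M. Uzunov, Phys. Lett. A **241**, 323 (1998).
8. T. Kapitula, Nonlinearity **20**, 879 (2007); A. Contreras and D. E. Pelinovsky, arXiv:1307.2975.
9. H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352.
10. S. Le Coz, D. Li and T.-P. Tsai, *Fast-moving finite and infinite trains of solitons for nonlinear Schrödinger equations*, arXiv:1304.3049.
11. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
12. P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, Comm. Pure Appl. Math. **49**, 35 (1996); M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, Ann. Inst. H. Poincaré C **35**, 887 (2018).
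13. D. J. Kaup, J. Math. Anal. Appl. **54**, 849 (1976); Phys. Rev. A **42**, 5689 (1990).
14. Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987).
15. D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).
16. B. Doyon, *Where solitons are in a KdV soliton gas*, arXiv:2605.18093.
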